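# Sharp Besov and Besov–Orlicz regularity of local times under local nondeterminism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boufoussi and Nachit assert that the local time of a continuous α-LND process satisfying a moment condition has time regularity $B^{1-\alpha d}_{p,\infty}$, both for each level and with the spatial supremum inside the norm. We raise the first exponent to the optimal threshold $1-\alpha d+\alpha d/p$, without continuity or moment assumptions. We show that the second assertion is false as stated and find its sharp replacement. Under an optimal growth condition on the LND constants, or under a two-time conditional condition, we prove a stronger endpoint estimate, with an optimal exponential Orlicz norm in time and Hölder norms in space. This applies to nonlinear stochastic heat systems.

## 1. Previous results

Let $X=(X_t)_{t\in[0,1]}$ be a jointly measurable $\mathbb R^d$-valued process and let $0<\alpha<1/d$. Write $L(x,I)$ for its local time, $L(I)=L(\cdot,I)$ and $L_t=L([0,t])$.

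For $\gamma\ge0$, let $\mathcal C^\gamma$ be the closure of the Schwartz space in the usual Hölder norm (the $C_b^\gamma$ norm for integer $\gamma$). Thus $\mathcal C^0=C_0(\mathbb R^d)$ with the supremum norm. For a Young function $\Phi$, with Luxemburg norm $\|\cdot\|_{L^\Phi}$, put
$$\omega^\gamma_\Phi(h)=\sup_{0<u\le h}\big\|\,t\mapsto\|L_{t+u}-L_t\|_{\mathcal C^\gamma}\big\|_{L^\Phi(0,1-u)},$$
$$\varpi_p(h)=\sup_{x}\sup_{0<u\le h}\big\|\,t\mapsto L(x,[t,t+u])\big\|_{L^p(0,1-u)}.$$
We write $\omega_p^\gamma$ when $\Phi(u)=u^p$. All $O$-estimates are as $h\downarrow0$ and may have random constants.

Given times $t_0<\dots<t_m$, set $\Delta_j=X_{t_j}-X_{t_{j-1}}$ and $\delta_j=t_j-t_{j-1}$. In the source paper [BN], $X$ is called *α-LND* if, for all $m\ge2$ and integers $k_{j,l}\ge0$, there are $c,\tau>0$ such that
$$\big|\mathbb E e^{\mathrm i\sum_j v_j\cdot\Delta_j}\big|\le c\prod_{j,l}(|v_{j,l}|\delta_j^\alpha)^{-k_{j,l}}\qquad(t_0=0,\ t_m-t_1<\tau).$$
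Hypothesis **H** says that $\mathbb E|X_t-X_s|^{p_0}\le C|t-s|^{\alpha p_0}$ for some $p_0>1/\alpha$. Theorem 1.1 of [BN] asserts that, for a continuous α-LND process satisfying **H**, almost surely and for all $1\le p<\infty$,
$$\omega^0_p(h)=O(h^{1-\alpha d}),\tag{BN1}$$
$$L(x,[0,\cdot])\in B^{1-\alpha d}_{p,\infty}\quad\text{for all }x.\tag{BN2}$$

The strongest related results I know are the following. They are recalled from memory, without a literature search.

* Xiao [X] proved the uniform modulus $h^{1-\alpha d}\log^{\alpha d}(1/h)$ for strongly locally nondeterministic Gaussian processes.
* Logarithmic moduli were obtained for the Rosenblatt process in [KNSV], and under a quantitative α-LND condition together with moment assumptions in [SSV].
* For nonlinear stochastic heat systems, [BN′] gives every time Hölder exponent below $1-d/4$.
* Stochastic sewing gives joint space-time regularity in Gaussian settings, with a loss in the almost sure time exponent; see for example [HP].
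* Endpoint Besov–Orlicz regularity is known for *paths* of Brownian motion and stochastic integrals [C, HV, OV].

None of these gives an almost sure endpoint Besov estimate in time for local times.

## 2. New results

Fix $\theta>0$ with $\alpha(d+2\theta)<1$, and a bounded Borel function $\psi\ge0$ with $\int(1+|v|)^{2\theta}\psi(v)\,dv<\infty$. We use three conditions.

**(L)** For every $m\ge1$ there are $K_m,\tau_m>0$ such that
$$\big|\mathbb Ee^{\mathrm i\sum_{j=1}^m v_j\cdot\Delta_j}\big|\le K_m\prod_{j=1}^m\psi(\delta_j^\alpha v_j)$$
whenever $0\le t_0<\dots<t_m\le1$ and $t_m-t_0<\tau_m$.

**(G)** Condition (L) holds with geometric constants $K_m=K^m$ and with $\tau_m=\infty$.

**(C)** $X$ is progressively measurable for a filtration $(\mathcal F_t)$, and for all $s<t$ and $v$,
$$\big|\mathbb E[e^{\mathrm iv\cdot X_t}\mid\mathcal F_s]\big|\le\psi((t-s)^\alpha v)\quad\text{a.s.}$$

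The α-LND property implies (L) for every admissible $\theta$. To see this, take $k_{1,l}=0$, let $v_1\to0$, and minimise over the other $k_{j,l}\in\{0,N\}$. This gives $\psi(v)=\prod_l\min(1,|v_l|^{-N})$ with $N$ arbitrarily large.

Throughout, $0\le\gamma<\theta$ and
$$\beta=\alpha(d+\gamma),\qquad \nu=1-\beta,\qquad \Phi_\beta(u)=e^{u^{1/\beta}}-1,\qquad s_p=1-\alpha d+\frac{\alpha d}p .$$
Neither **H** nor continuity of $X$ is assumed unless stated.

**Theorem A (general case).** Assume (L) or (C). The local time exists and has a version for which $t\mapsto L_t\in\mathcal C^\gamma$ is continuous. Almost surely, for all $1\le p<\infty$ and $\eta>0$,
$$\omega_p^\gamma(h)=O\big(h^\nu\log^\eta(1/h)\big),\qquad \varpi_p(h)=O(h^{s_p-\eta}).$$

**Theorem B (endpoints).**

1. Assume (G) or (C). There is a deterministic $C$ such that almost surely, for all small $h$,
$$\omega^\gamma_{\Phi_\beta}(h)\le Ch^\nu,\qquad \sup_t\|L_{t+h}-L_t\|_{\mathcal C^\gamma}\le Ch^\nu\log^\beta(1/h).$$
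In particular, $L\in B^\nu_{\Phi_\beta,\infty}([0,1];\mathcal C^\gamma)$.
2. Assume (C). Almost surely, $\varpi_p(h)=O(h^{s_p})$ for all $1\le p<\infty$.
3. If $X$ is Gaussian and satisfies (L) and **H**, then almost surely $\omega_p^\gamma(h)=O(h^\nu)$ for all $1\le p<\infty$. No growth condition on $K_m$ is needed.

**Theorem C (optimality).** In parts 1 and 2, take $d=1$ and $\alpha=1/2$.

1. Let $g\ge1$ satisfy $g(h)=O(\log^\eta(1/h))$ for every $\eta>0$. There is a continuous α-LND process with $X_0=0$, satisfying **H** for every $p_0$, such that
$$\limsup_{h\downarrow0}\frac{\omega_1^0(h)}{h^{1/2}g(h)}=\infty\quad\text{a.s.}$$
Thus (BN1) is false in general, and the logarithmic loss in Theorem A is sharp.
2. Let $K_m\ge1$ with $K_m^{1/m}\to\infty$. For $g=1$, such a process can be chosen to satisfy (L) with these constants, $\tau_m=\infty$ and $\psi(v)=C(1+|v|)^{-2}$. Thus the growth rate in (G) is optimal.
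3. Let $X$ be $d$-dimensional fractional Brownian motion of index $\alpha<1/d$. If $\omega_\Phi^\gamma(h)=O(h^\nu)$ with positive probability, then $\Phi(u)\le\exp(Cu^{1/\beta})$ for large $u$. Moreover, almost surely, $\omega_1^\gamma(h)\ne o(h^\nu)$ and $\varpi_p(h)\neq o(h^{s_p})$.

**Theorem D (heat systems).** Let $u$ solve
$$\partial_tu=\partial_x^2u+b(u)+\sigma(u)\dot W$$
on $[0,1]^2$, with values in $\mathbb R^d$, $d\le3$, Neumann boundary conditions and continuous deterministic initial data. Suppose $b,\sigma$ are smooth and bounded with all derivatives bounded, and $\sigma$ is uniformly elliptic. For each $x$, the process $u(\cdot,x)$ satisfies (C) with $\alpha=1/4$ and every $\theta<(4-d)/2$. Hence Theorems A, B(1) and B(2) apply to it.

Since $s_p>1-\alpha d$, Theorem A strengthens (BN2) under weaker hypotheses. The conclusion of B(1) is stronger than (BN1) already for $\gamma=0$. Theorems B(3) and D establish (BN1), in stronger form, for every example in [BN].

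Condition (C) also holds for fractional Brownian motion, by its moving-average representation, and for real symmetric stable processes of index $1/\alpha\in(1,2]$. It is preserved by adding any deterministic Borel function.

The error in [BN] is in Lemma 3.2. After recentring at $X(d_{j,k})$, the first increment starts at $d_{j,k}$, but it is estimated as if it started at $0$. This produces the factor $(k-1)^{-\alpha d}$ on which the Borel–Cantelli argument depends. No result of [BN] is used below.

## 3. Moment estimates

We use Berman's Fourier method, but integrate over the spatial variable first. This removes the need to control the range of $X$.

Choose a smooth even function $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Define $\hat\varphi_0=\chi$ and $\hat\varphi_n=\chi(2^{-n}\cdot)-\chi(2^{1-n}\cdot)$ for $n\ge1$. Then $\sup_n\|\varphi_n\|_1<\infty$ and
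$$|\hat\varphi_n(v)|\le C_a2^{-na}(1+|v|)^a\qquad(a\ge0).\tag{1}$$
The assumption on $\psi$ and the inequality $\alpha(d+2\theta)<1$ give
$$\int_0^1\!\!\int_{\mathbb R^d}(1+|v|)^{2\theta}\psi(\delta^\alpha v)\,dv\,d\delta\le C\int_0^1\delta^{-\alpha(d+2\theta)}d\delta<\infty.\tag{2}$$

For $I=[s,s+h]$, let $X^I_u=h^{-\alpha}(X_{s+hu}-X_s)$, $u\in[0,1]$, and let $\mu_I$ be the occupation measure of $X^I$. Put
$$Z_{I,n}=\|\varphi_n*\mu_I\|_{\mathcal C^\gamma},\qquad Z_I=\sum_{n\ge0}Z_{I,n}.$$
If $Z_I<\infty$, then $\mu_I$ has the density $\ell_I=\sum_n\varphi_n*\mu_I\in\mathcal C^\gamma$. Since $L(x,I)=h^{1-\alpha d}\ell_I(h^{-\alpha}(x-X_s))$,
$$\|L(I)\|_{\mathcal C^\gamma}\le |I|^\nu Z_I.\tag{3}$$
Bernstein's inequality gives
$$Z_{I,n}\le C2^{n(\gamma+d/m)}\|\varphi_n*\mu_I\|_m.\tag{4}$$
Let $\kappa=(\theta-\gamma)/2$. Call $m$ *large* if it is even, $m\ge4$, $d/m\le\kappa$ and $m\nu>1$.

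**Lemma 1.** Assume (L) and let $m$ be large. If $I_1,\dots,I_r$ are non-overlapping subintervals of an interval shorter than $\tau_{rm-1}$, then
$$\mathbb E\prod_{a=1}^rZ_{I_a,n_a}^m\le C^rK_{rm-1}\prod_{a=1}^r2^{-\kappa mn_a},\qquad \mathbb E\prod_{a=1}^rZ_{I_a}^m\le C^rK_{rm-1}.$$
Here $C$ does not depend on $r$, the intervals or the $n_a$.

*Proof.* Write $Y=X^I$ and $v_1=v_{m+1}=0$. By Fourier inversion, $\|\varphi_n*\mu_I\|_m^m$ equals
$$\frac{m!}{(2\pi)^{d(m-1)}}\int_{0<u_1<\dots<u_m<1}\int\prod_{j=1}^m\hat\varphi_n(v_j-v_{j+1})\,e^{\mathrm i\sum_{j=2}^mv_j\cdot(Y_{u_j}-Y_{u_{j-1}})}\,dv_2\cdots dv_m\,du .$$
By (1) and $1+|v-w|\le(1+|v|)(1+|w|)$,
$$\prod_{j=1}^m|\hat\varphi_n(v_j-v_{j+1})|\le C2^{-nm\theta}\prod_{j=2}^m(1+|v_j|)^{2\theta}.$$
Multiply the identities for the $r$ intervals and take expectations. Apply (L) to the resulting $rm$ times, with frequency zero on the $r-1$ increments joining different intervals. By (2),
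$$\mathbb E\prod_a\|\varphi_{n_a}*\mu_{I_a}\|_m^m\le C^rK_{rm-1}\prod_a2^{-n_am\theta}.$$
Now (4) gives the first bound. Minkowski's inequality in $L^m(\Omega)$ gives the second. ∎

Suppose next that (C) holds. For $A\in\mathcal F_s$, the measure $\mathbb P(X_t\in\cdot\,,A)$ has Fourier transform bounded by $\mathbb P(A)\psi((t-s)^\alpha\,\cdot)$. Hence, for bounded integrable $f\ge0$,
$$\mathbb E[f(X_t)\mid\mathcal F_s]\le C\|f\|_1(t-s)^{-\alpha d}.$$
Ordering the times and conditioning successively, as in Kac's moment formula, gives for $I=[s,s+h]$ and integers $q\ge1$
$$\mathbb E\Big[\Big(\int_If(X_t)dt\Big)^q\Big|\mathcal F_s\Big]\le q!\,(C\|f\|_1h^{1-\alpha d})^{q-1}\,\mathbb E\Big[\int_If(X_t)dt\,\Big|\mathcal F_s\Big].\tag{5}$$

**Lemma 2.** Assume (C) and let $m$ be large. Then $\mathbb E[Z_I^m\mid\mathcal F_s]\le C$ for every $I=[s,s+h]$.

*Proof.* The process $Y=X^I$ satisfies (C) for the filtration $\mathcal G_u=\mathcal F_{s+hu}$. It still does so after conditioning on any non-null event of $\mathcal F_s$. It therefore suffices to bound $\mathbb EZ_I^m$ by a constant depending only on the fixed parameters.

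Fix $n$ and put
$$g_u(x)=\varphi_n(x-Y_u),\qquad A_u(x)=\int_0^ug_w(x)\,dw,\qquad G(x)=\int_0^1|g_w(x)|\,dw.$$
By (5) applied to $Y$, we have $\int\mathbb EG^q\,dx\le C_q$ for every integer $q\ge1$. Fourier inversion, (1) with $a=2\theta$, and (2) give
$$\big|\mathbb E[A_1-A_u\mid\mathcal G_u]\big|\le b:=C2^{-2n\theta}.$$
Since $A$ is continuous, $\sup_u|A_u|\le M+b$, where $M=\sup_{u\in\mathbb Q\cap[0,1]}|\mathbb E[A_1\mid\mathcal G_u]|$.

Let $a=\|A_1\|_{L^m(\Omega\times\mathbb R^d)}$, which is at most $\|\varphi_n\|_m<\infty$. In the pathwise identity
$$A_1^m=m(m-1)\int_0^1A_u^{m-2}g_u\,(A_1-A_u)\,du,$$
take expectations and condition on $\mathcal G_u$. The inequalities of Hölder and Doob then give
$$a^m\le Cb\int\mathbb E[(M+b)^{m-2}G]\,dx\le Cb\,(a^{m-2}+b^{m-2}).$$
Thus $a\le b$ or $a^2\le Cb$, and in both cases $a\le C2^{-n\theta}$. Since $A_1=\varphi_n*\mu_I$, summing (4) over $n$ finishes the proof. ∎

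## 4. Proof of Theorem A

Let $\mathcal D_j$ be the family of dyadic intervals of length $2^{-j}$ in $[0,1]$. For a Banach-valued function $F$, write $F([s,t])=F_t-F_s$.

**Lemma 3.** Let $F$ be continuous, and let $f_j$ be the step function equal to $\|F(I)\|$ on each $I\in\mathcal D_j$. For $0<u\le2^{-j}$,
$$\big\|\,t\mapsto\|F_{t+u}-F_t\|\,\big\|_{L^\Phi(0,1-u)}\le2\sum_{i\ge j}\|f_i\|_{L^\Phi}.$$
The same holds for $L^\infty$.

*Proof.* Put $t_i=2^{-i}\lfloor2^it\rfloor$. The interval $[t_{i-1},t_i]$ is either a point or the sibling of the interval of $\mathcal D_i$ containing $t$. Hence
$$\|F_t-F_{t_j}\|\le R(t):=\sum_{i>j}\tilde f_i(t),$$
where $\tilde f_i$ is obtained from $f_i$ by swapping siblings. It follows that $\|F_{t+u}-F_t\|\le f_j(t)+R(t)+R(t+u)$. Finally, $\tilde f_i$ and $f_i$ have the same distribution. ∎

By (3) and Lemma 1 or 2,
$$\mathbb E\|L(I)\|_{\mathcal C^\gamma}^m\le C_m|I|^{\nu m}$$
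for every large $m$ and every sufficiently short $I$. By subdivision this holds for every $I$. Kolmogorov's theorem in the separable space $\mathcal C^\gamma$ gives a version of $L_t$ that is Hölder of every order below $\nu$. It is an occupation density for all rational $t$, hence for all $t$. Continuous densities are unique, so the version does not depend on $\gamma$.

Let $z_j$ be the step function equal to $Z_I$ on $I\in\mathcal D_j$. By (3) and Lemma 3,
$$\omega_p^\gamma(2^{-j})\le2\sum_{i\ge j}2^{-i\nu}\|z_i\|_p.\tag{6}$$
For large $m\ge p$, we have $\mathbb E\|z_j\|_p^m\le C_m$ for all sufficiently large $j$. Choose $m>1/\eta$. By Markov's inequality and Borel–Cantelli, $\|z_j\|_p\le j^\eta$ eventually. This proves the first estimate.

For the second, monotonicity in time gives $\int_0^{1-u}L(x,[t,t+u])\,dt\le uL_1(x)$. Combining this with the Hölder bound for $\gamma=0$ yields
$$\int_0^{1-u}L(x,[t,t+u])^p\,dt\le C(\omega)\,u^{1+(p-1)(1-\alpha d-\eta)}$$
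uniformly in $x$. Since $1+(p-1)(1-\alpha d)=ps_p$, the proof is complete. ∎

## 5. An endpoint Kolmogorov criterion and the proof of B(1)

The next result shows that product bounds for a single moment force exponential integrability at the critical smoothness.

**Proposition 4.** Let $F$ be a continuous Banach-valued process. Let $0<\nu<1$, $\beta=1-\nu$ and $m>1/\nu$, and put $W_I=|I|^{-\nu}\|F(I)\|$. Suppose that
$$\mathbb E\prod_{a=1}^nW_{I_a}^m\le K^n$$
for all $j,n$ and all distinct $I_1,\dots,I_n\in\mathcal D_j$. Let $w_j$ be the step function equal to $W_I$ on $I\in\mathcal D_j$. Then there is a deterministic $C$ such that almost surely, for all large $j$,
$$\|w_j\|_{L^{\Phi_\beta}}\le C,\qquad\|w_j\|_\infty\le Cj^\beta.$$

*Proof.* Fix $\rho\in(1/m,\nu)$. Let $S\subset\mathcal D_j$ have $r\ge1$ elements. Choose the integer $b\ge0$ with
$$\log(e2^j/r)\le2^b<2\log(e2^j/r),$$
and put $n=r2^b$.

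For $l\ge1$, the family $S$ has $n2^l$ descendants in $\mathcal D_{j+b+l}$. Call such a descendant $J$ *bad* if $W_J>\lambda2^{\rho l}$. The probability that some generation $l\geq 1$ contains at least $n$ bad descendants is at most
$$\sum_{l\ge1}\binom{n2^l}{n}K^n(\lambda2^{\rho l})^{-mn}\le\Big(eK\lambda^{-m}\sum_{l\ge1}2^{-l(\rho m-1)}\Big)^n\le e^{-3n},$$
for a suitable $\lambda=\lambda(K,m,\rho)$.

Outside this event, proceed as follows. Declare the $n$ descendants in $\mathcal D_{j+b}$ active. At step $l\ge1$, bisect all active intervals, keep the bad children active, and retire the other children. At most $n$ intervals are active at each stage, so at most $2n$ retire at each step. By uniform continuity, the sum of $\|F(J)\|$ over active intervals tends to zero. Therefore
$$\sum_{I\in S}\|F(I)\|\le\sum_{l\ge1}2n\,\lambda2^{\rho l}\,2^{-(j+b+l)\nu},$$
which gives
$$\frac1r\sum_{I\in S}W_I\le C2^{b\beta}\le C'\log^\beta(e2^j/r).\tag{7}$$

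There are at most $(e2^j/r)^r\le e^n$ families of size $r$. Also $n\ge r\log(e2^j/r)\ge j\log2$. So the probability that (7) fails for some $S\subset\mathcal D_j$ is at most $2^j\cdot2^{-2j}$.

By Borel–Cantelli, (7) holds for every $S$ once $j$ is large. Apply it to the $r$ largest values of $W_I$. The decreasing rearrangement of $w_j$ is then at most $C'\log^\beta(e/t)$, and this function belongs to $L^{\Phi_\beta}(0,1)$. The case $r=1$ gives the supremum bound. ∎

*Proof of B(1).* Take $F=L$ with values in $\mathcal C^\gamma$, and fix a large $m$. By (3), the product hypothesis follows from Lemma 1 under (G). Under (C) it follows from Lemma 2 by successive conditioning, since $Z_{[s,t]}$ is $\mathcal F_t$-measurable. Proposition 4 and Lemma 3 give both estimates. ∎

## 6. Proof of B(2)

Take $\gamma=0$, so that $\nu=1-\alpha d$. For $h=2^{-j}$ and $0\le k<2^j$, set
$$y_k(x)=h^{-\nu}L(x,[kh,(k+1)h]),\qquad\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_{kh}].$$
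Apply (5) to an approximate identity at $x$. Lemma 2 justifies dominated convergence, and we obtain $\mathbb E_ky_k^q\le c_q\mathbb E_ky_k$ for all integers $q\ge1$.

Fix an integer $p\ge2$ and put $\zeta_k=(y_k\wedge j)^p-(c_p+1)y_k$. Then
$$\zeta_k\le j^p,\qquad\mathbb E_k\zeta_k\le-\mathbb E_ky_k,\qquad\mathbb E_k\zeta_k^2\le C\,\mathbb E_ky_k.$$
Since $e^u\le1+u+u^2$ for $u\le1$, we get $\mathbb E_k\exp(j^{-p}\zeta_k)\le1$ for large $j$.

Put $V_j(x)=h^\nu\sum_k\zeta_k(x)$ and $\Lambda=j^{-p}2^{j\nu}$. Successive conditioning gives $\mathbb Ee^{\Lambda V_j(x)}\le1$. Moreover $V_j\ge-(c_p+1)L_1$ and $\int L_1\,dx=1$. Hence
$$\int_{\mathbb R^d}\mathbb E\big[e^{\Lambda V_j}-1-\Lambda V_j\big]dx\le(c_p+1)\Lambda.$$
The expression in brackets is nonnegative, so $\mathbb E\,\mathrm{Leb}\{V_j>1\}\le C\Lambda e^{-\Lambda}$ for large $j$. By Borel–Cantelli, almost surely $\mathrm{Leb}\{V_j>1\}\le2^{-j^2}$ eventually.

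Fix $0<\gamma'<\min(\theta,1)$. Since $\sup_t\|L_t\|_{\mathcal C^{\gamma'}}<\infty$, the $\gamma'$-Hölder constant of $V_j$ is at most $C(\omega)j^p2^j$. If $V_j$ exceeded $2$ somewhere, it would exceed $1$ on a ball of radius $(C(\omega)j^p2^j)^{-1/\gamma'}$. For large $j$ this contradicts the measure bound. Thus eventually $V_j\le2$ everywhere.

By B(1), eventually $y_k(x)\le j$ for all $k$ and $x$. Therefore, for large $j$,
$$\sup_x\,h^\nu\sum_ky_k(x)^p\le2+(c_p+1)\|L_1\|_\infty .$$
Boundedness of the left side extends to all real $p\ge1$, because $y^p\le y+y^{\lceil p\rceil}$ and $h^\nu\sum_k y_k=L_1$. An interval of length at most $h$ is covered by two adjacent intervals of $\mathcal D_j$, so
$$\varpi_p(h)^p\le2^ph^{1+\nu p}\sup_x\sum_ky_k(x)^p=O(h^{1+\nu(p-1)})=O(h^{ps_p}).\qquad∎$$

## 7. Proof of B(3)

Fix a large $m\ge p$. By (6), it suffices to show that $\limsup_j\|z_j\|_m<\infty$ almost surely. We condition on a few Gaussian directions. This preserves nondeterminism on almost all intervals and makes the remaining randomness concentrate.

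**Step 1: variance bounds.** By **H** and equivalence of Gaussian moments, the covariance matrix of $(\delta_i^{-\alpha}\Delta_i)_{i\le k}$ has eigenvalues at most $C_k$. Integrating (L) over all frequencies bounds its determinant from below. Hence, when $t_k-t_0<\tau_k$,
$$c_k\sum_i|v_i|^2\delta_i^{2\alpha}\le\operatorname{Var}\Big(\sum_iv_i\cdot\Delta_i\Big)\le C_k\sum_i|v_i|^2\delta_i^{2\alpha}.\tag{8}$$

**Step 2: conditioning spoils few intervals.** Let $\mathcal H$ be the Gaussian Hilbert space generated by $X-\mathbb EX$. For $I\in\mathcal D_j$, let $U_I\subset\mathcal H$ consist of the centred sums $\sum_{i=1}^{m-1}v_i\cdot(\Delta_i-\mathbb E\Delta_i)$, with all $m$ times interior to $I$ and $\sum|v_i|^2\delta_i^{2\alpha}=1$.

Fix $j_0$ with $2^{-j_0}<\min(\tau_{m-1},\tau_{2m-1})$, and let $j\ge j_0$. By (8), the sets $U_I$ lie in a fixed ball. Also $\operatorname{dist}(U_I,U_J)\ge3c$ whenever $I\ne J$ have the same ancestor in $\mathcal D_{j_0}$, where $c>0$ is independent of $j$.

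Let $V\subset\mathcal H$ be a subspace of dimension at most $N$. Call $I$ *exceptional* if $\operatorname{dist}(U_I,V)<c$. For each exceptional $I$, project a point of $U_I$ at distance less than $c$ from $V$ onto $V$. Within each ancestor these projections are bounded and $c$-separated. By volume comparison, there are at most $2^{j_0}C^N$ exceptional intervals.

For $U\in\mathcal H$ we have $|\mathbb E[e^{\mathrm iU}\mid V]|=\exp(-\frac12\operatorname{dist}(U,V)^2)$. So, inside a non-exceptional interval, the bound in (L) for $m-1$ increments holds conditionally on $V$, with $\psi(v)=e^{-c^2|v|^2/2}$. The proof of Lemma 1 with $r=1$ gives
$$\mathbb E[Z_I^m\mid V]\le C\qquad\text{for non-exceptional }I.\tag{9}$$

**Step 3: truncation.** Let $M$ be the largest integer with $2^{Mm(d+\gamma+1)}\le j^{1/8}$, and put $Z_I'=\sum_{n\le M}Z_{I,n}$. For every even $q\ge m$, Lemma 1 gives $\|Z_I-Z'_I\|_{L^q(\Omega)}\le C_q2^{-\kappa M}$ once $j$ is large. Since $2^M$ grows like a positive power of $j$, choosing $q$ large and applying Borel–Cantelli shows that
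$$2^{-j}\sum_{I\in\mathcal D_j}(Z_I-Z_I')^m\to0\quad\text{a.s.}$$
It remains to bound $S_j=2^{-j}\sum_{I\in\mathcal D_j}(Z_I')^m$.

**Step 4: concentration.** Regard $\mathbf Y=(X^I)_{I\in\mathcal D_j}$ as a Gaussian vector in the Hilbert space with squared norm $2^{-j}\sum_I\|y^I\|^2_{L^2(0,1)}$. We have
$$\|\varphi_n\|_{\mathcal C^\gamma}\le C2^{n(d+\gamma)},\qquad \|\varphi_n(\cdot-y)-\varphi_n(\cdot-y')\|_{\mathcal C^\gamma}\le C2^{n(d+\gamma+1)}|y-y'|.$$
Hence $(Z_I')^m\le Cj^{1/8}$, and $S_j$ is a $Cj^{1/8}$-Lipschitz function of $\mathbf Y$.

By **H**, the covariance of $\mathbf Y$ has trace at most $C$. Let $V$ be spanned by its first $N=\lceil\sqrt j\rceil$ Karhunen–Loève coordinates. Given $V$, its covariance has operator norm at most $C/N$. Gaussian concentration yields
$$\mathbb P\big(S_j>\mathbb E[S_j\mid V]+1\big)\le\exp(-c'j^{1/4}),$$
which is summable. By (9) and the count of exceptional intervals,
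$$\mathbb E[S_j\mid V]\le C+2^{j_0-j}C^{N+1}j^{1/8}\le C'.$$
Borel–Cantelli completes the proof. ∎

## 8. Proof of Theorem C

### The counterexample

We randomly damp long blocks of scales in the Lévy–Ciesielski construction of Brownian motion. Let $\epsilon_n\in(0,1]$ satisfy
$$M_q:=\sup_{n\ge1}\epsilon_n^{-q}/n<\infty\quad\text{for all }q\geq 0.$$
Let $a_0=1$. Independently for each $n\ge1$, set $a_n=\epsilon_n$ with probability $1/n$ and $a_n=1$ otherwise.

Divide the Haar basis of $L^2(0,1)$ into blocks. Block $n$ consists of the levels $n^2\le i\le n^2+2n$, and block $0$ also contains the constant function. Let $P_n$ be the orthogonal projection onto block $n$. With independent standard Gaussians $\xi_e$, independent of $a=(a_n)$, define
$$X_t=\sum_{n\ge0}a_n\sum_{e\in\text{block }n}\xi_e\int_0^te(s)\,ds.$$
Since $a_n\le1$, the series converges uniformly almost surely, as it does for Brownian motion. Given $a$, the process is centred Gaussian with increment variance at most $|t-s|$. So $X$ is continuous, $X_0=0$, and **H** holds for all $p_0$.

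**Nondeterminism.** Let $f=\sum_jv_j\mathbf 1_{(t_{j-1},t_j]}\neq0$ and $\pi_n=\|P_nf\|_2^2/\|f\|_2^2$, so that $\sum_n\pi_n=1$. By convexity,
$$\mathbb Ee^{\mathrm i\sum v_j\Delta_j}=\mathbb E\exp\Big(-\tfrac12\|f\|_2^2\sum_n\pi_na_n^2\Big)\le\sum_n\pi_n\,\mathbb E\prod_je^{-a_n^2v_j^2\delta_j/2}.$$
We have $e^{-a^2y^2/2}\le C_ka^{-k}|y|^{-k}$ and $\mathbb Ea_n^{-q}\le1+M_q$. Hence $X$ is $\frac12$-LND in the sense of [BN]. Using instead $e^{-a^2y^2/2}\le C_0a^{-2}(1+|y|)^{-2}$, valid for $a\le1$, we get for arbitrary ordered times
$$\big|\mathbb Ee^{\mathrm i\sum v_j\Delta_j}\big|\le C_0^m(1+M_{2m})\prod_{j=1}^m(1+|v_j|\delta_j^{1/2})^{-2}.\tag{10}$$

**Large local times.** Let $h_n=2^{-n^2-n}$ and $0<t-s\le h_n$. At each level $i$, at most two Haar functions are not orthogonal to $\mathbf 1_{[s,t]}$. Their squared inner products with it are at most $\min(2^ih_n^2,2^{-i})$. Summing over the levels outside block $n$ gives
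$$\operatorname{Var}(X_t-X_s\mid a)\le h_n(a_n^2+5\cdot2^{-n}).$$
By the second Borel–Cantelli lemma, almost surely $a_n=\epsilon_n$ infinitely often. For large such $n$, the last bound is at most $4\epsilon_n^2h_n$, because $\epsilon_n^{-2}\le M_2n$.

Put $D_n(t)=h_n^{-1}\int_t^{t+h_n}|X_s-X_t|\,ds$. Fatou's lemma, applied conditionally on $a$ along these $n$, gives
$$\liminf_n\ \epsilon_n^{-1}h_n^{-1/2}\int_0^{1/2}D_n(t)\,dt<\infty\quad\text{a.s.}$$
The path spends at least half of $[t,t+h_n]$ within distance $2D_n(t)$ of $X_t$. Therefore $\|L([t,t+h_n])\|_\infty\ge h_n/(8D_n(t))$. By Cauchy–Schwarz,
$$\omega_1^0(h_n)\ge h_n\Big/\Big(32\int_0^{1/2}D_n(t)\,dt\Big),$$
and so
$$\limsup_n\ \epsilon_nh_n^{-1/2}\omega_1^0(h_n)>0\quad\text{a.s.}\tag{11}$$

**Part 1.** Take $\epsilon_n^{-1}=g(h_n)\log(n+2)$. This is $O(n^\eta)$ for every $\eta>0$, so all $M_q$ are finite. The claim follows from (11).

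**Part 2.** Take $\epsilon_n^{-2}=\inf_{m\ge1}(nK_m)^{1/m}\geq1$. Since $K_m^{1/m}\to\infty$, we have $\epsilon_n\to0$. Also $M_{2m}\le K_m$. Thus (10) gives (L) with $\psi(v)=2C_0(1+|v|)^{-2}$, and (11) gives the divergence.

### Part 3

Suppose the path stays in a ball of radius $r$ during $I$. Then $L(I)$ is supported in that ball and has integral $|I|$. Taylor's formula at a boundary point and Hölder's inequality give, respectively,
$$\|L(I)\|_{\mathcal C^\gamma}\ge c|I|r^{-d-\gamma},\qquad\int L(x,I)^pdx\ge c|I|^pr^{-d(p-1)}.\tag{12}$$
Let
$$T_{h,\epsilon}=\Big\{t\in[0,1-h]:\ \sup_{0\le u\le h}|X_{t+u}-X_t|\le\epsilon h^\alpha\Big\}.$$
By self-similarity and ergodicity of the increments, $\mathrm{Leb}(T_{h,\epsilon})$ converges in probability to $\pi(\epsilon)=\mathbb P(\sup_{[0,1]}|X|\le\epsilon)$. Along a deterministic sequence $h\downarrow0$, the convergence is almost sure for all rational $\epsilon\in(0,1]$. The small-ball estimate of Monrad and Rootzén [MR] states that $\pi(\epsilon)\ge\exp(-C\epsilon^{-1/\alpha})$.

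For $t\in T_{h,\epsilon}$, (12) gives $\|L_{t+h}-L_t\|_{\mathcal C^\gamma}\ge ch^\nu\epsilon^{-d-\gamma}$. Taking $\epsilon=1$ shows that $\omega_1^\gamma(h)\neq o(h^\nu)$. If $\omega_\Phi^\gamma(h)\le Ah^\nu$ for small $h$ on a path where the convergence above holds, then
$$\pi(\epsilon)\,\Phi(c\epsilon^{-d-\gamma}/A)\le1\quad\text{for all rational }\epsilon\in(0,1].$$
This gives $\Phi(u)\le\exp(C'u^{1/\beta})$ for large $u$.

Finally, integrate the second bound in (12) over $t\in T_{h,1}$. This gives
$$\mathrm{Leb}(X([0,1]))\,\varpi_p(h)^p\ge ch^{ps_p}\,\mathrm{Leb}(T_{h,1}).$$
The range is bounded, so $\varpi_p(h)\ne o(h^{s_p})$. ∎

**Remark.** The path irregularity results of [BN] (Theorem 1.4 and Corollary 1.5) were deduced from (BN1). They remain true, for every $p\ge1$ and without **H**. Indeed, (L) with $m=1$ bounds the density of $h^{-\alpha}(X_{t+h}-X_t)$, so $\mathbb E|h^{-\alpha}(X_{t+h}-X_t)|^{-1/2}\le C$ for small $h$. Fatou's lemma and Jensen's inequality then give $\limsup_{h\downarrow0}h^{-\alpha}\int_0^{1/2}|X_{t+h}-X_t|\,dt>0$ almost surely.

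## 9. Proof of Theorem D

The solution is a Markov process in $C([0,1];\mathbb R^d)$. It therefore suffices to prove, for every $N$,
$$|\mathbb Ee^{\mathrm iv\cdot u(t,x)}|\le C_N(1+t^{1/4}|v|)^{-N},\qquad0<t\le1,\tag{13}$$
*uniformly in the initial condition* $u_0$. We follow the Malliavin argument of [BP, DKN] and check this uniformity.

The Neumann heat kernel $G$ has mass one and satisfies $cr^{-1/2}\le\int_0^1G_r(x,y)^2dy\le Cr^{-1/2}$ for $0<r\le1$. Let $H=L^2([0,1]^2;\mathbb R^d)$. For $k\ge1$ and $p\ge2$, set
$$m_{k,p}(t)=\sup_x\|D^ku(t,x)\|_{L^p(\Omega;H^{\otimes k})}.$$

Differentiating the mild equation $k$ times removes the term $G_tu_0$. What remains is $k$ terms of the form $G_{t-r}(x,y)D^{k-1}[\sigma(u(r,y))]$, the stochastic convolution of $D^k[\sigma(u)]$, and the ordinary convolution of $D^k[b(u)]$. Use the chain rule, induction on $k$, and the Burkholder and Minkowski inequalities. This gives
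$$m_{k,p}(t)^2\le C\int_0^t(t-r)^{-1/2}\big(1+m_{k,p}(r)^2\big)dr.$$
The constant depends only on $k$, $p$, $d$ and the bounds on the coefficients and their derivatives. The same recursion for the Picard iterates justifies the differentiation and shows that $m_{k,p}$ is bounded. Gronwall's lemma gives
$$m_{k,p}(t)\le Ct^{1/4}.\tag{14}$$

Write $D_{r,y}u(t,x)=G_{t-r}(x,y)\sigma(u(r,y))+Q_{r,y}$. For $0<\delta\le t$, let $\|\cdot\|_\delta$ be the $H$-norm restricted to $r\in[t-\delta,t]$, and put
$$\mu(s)=\sup_y\big\|\,\|Du(s,y)\|_\delta\big\|_{L^p(\Omega)}.$$
This function is bounded by (14) and vanishes for $s\le t-\delta$. For $s\in[t-\delta,t]$, the same estimates give
$$\mu(s)^2\le C\int_{t-\delta}^s(s-r)^{-1/2}(1+\mu(r)^2)\,dr\le C\delta^{1/2},$$
$$\big\|\,\|Q\|_\delta\big\|^2_{L^p(\Omega)}\le C\int_{t-\delta}^t(t-r)^{-1/2}\mu(r)^2dr\le C\delta.$$

Let $\lambda$ be the least eigenvalue of the Malliavin matrix of $u(t,x)$. Ellipticity gives $\sqrt\lambda\ge c\delta^{1/4}-\|Q\|_\delta$. Take $\delta=\epsilon t$ with $0<\epsilon\le1$. Markov's inequality gives
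$$\mathbb P\big(t^{-1/4}\sqrt\lambda<\tfrac c2\epsilon^{1/4}\big)\le C_p\epsilon^{p/4}\quad\text{for every }p\ge2.$$

Thus $F=t^{-1/4}(u(t,x)-G_tu_0(x))$ has all its Malliavin–Sobolev norms, and all negative moments of its Malliavin determinant, bounded uniformly in $t,x,u_0$. Under these bounds, integration by parts [N, Proposition 2.1.4] gives $|\mathbb E\,\partial^af(F)|\le C_a\|f\|_\infty$ for every multi-index $a$ and every $f\in C_b^\infty$. Taking $f(z)=e^{\mathrm iw\cdot z}$ proves (13). ∎

## References

* [BN] B. Boufoussi, Y. Nachit, *On the uniform Besov regularity of local times of general processes*, arXiv (2021). Numbering refers to the supplied version.
* [BN′] B. Boufoussi, Y. Nachit, *Local times for systems of non-linear stochastic heat equations*, Stoch. PDE Anal. Comput. (2023).
* [BP] V. Bally, E. Pardoux, *Malliavin calculus for white noise driven parabolic SPDEs*, Potential Anal. (1998).
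* [C] Z. Ciesielski, *Orlicz spaces, spline systems, and Brownian motion*, Constr. Approx. (1993).
* [DKN] R. Dalang, D. Khoshnevisan, E. Nualart, *Hitting probabilities for systems of non-linear stochastic heat equations with multiplicative noise*, Probab. Theory Related Fields (2009).
* [HP] F. Harang, N. Perkowski, *$C^\infty$-regularization of ODEs perturbed by noise*, Stoch. Dyn. (2021).
* [HV] T. Hytönen, M. Veraar, *On Besov regularity of Brownian motions in infinite dimensions*, Probab. Math. Statist. (2008).
* [KNSV] G. Kerchev, I. Nourdin, E. Saksman, L. Viitasaari, *Local times and sample path properties of the Rosenblatt process*, Stochastic Process. Appl. (2021).
* [MR] D. Monrad, H. Rootzén, *Small values of Gaussian processes and functional laws of the iterated logarithm*, Probab. Theory Related Fields (1995).
* [N] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer (2006).
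* [OV] M. Ondreját, M. Veraar, *On temporal regularity of stochastic convolutions in 2-smooth Banach spaces*, Ann. Inst. H. Poincaré Probab. Statist. (2020).
* [SSV] T. Sottinen, E. Sönmez, L. Viitasaari, *On the existence and regularity of local times*, Electron. J. Probab. (2024).
* [X] Y. Xiao, *Hölder conditions for the local times and the Hausdorff measure of the level sets of Gaussian random fields*, Probab. Theory Related Fields (1997).
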